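\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\GG}{\mathbb G}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{A Short Proof of Uniform Finite Presentation\\ for Groups of Polynomial Growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Easo and Hutchcroft proved that if a group with at most $k$ generators satisfies $\Gr(3r)\leq K\Gr(r)$ at one sufficiently large radius $r$, then it acquires new relations on at most $C(K,k)$ dyadic scales above $r$. We give a short proof of this theorem and of its extension to arbitrary subgroups. As in the earlier proofs, the Breuillard--Green--Tao theorem reduces the problem to nilpotent groups. The nilpotent case then comes down to rounding coordinates in a basis of short commutators, which shows that generators found on well-separated scales have linearly independent logarithms. With one further known input, the argument also makes both bounds independent of $k$.
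\end{abstract}

\section{Introduction}

By Gromov's theorem \cite{Gromov81}, every finitely generated group of polynomial growth has a nilpotent subgroup of finite index. Applications to probability often concern a whole family of groups at once, and call for versions of this statement whose constants do not depend on the group. The basic result of this kind is due to Breuillard, Green, and Tao \cite{BGT}. For a group $G$ with finite generating set $S$, write $|g|_S$ for the word length of $g$ and $\Gr(r)$ for the number of elements of length at most $r$.

\begin{thm}[Breuillard, Green, and Tao]\label{thm:BGT}
Given $K\geq 1$ there are positive integers $r_0=r_0(K)$ and $C_0=C_0(K)$ with the following property. If $(G,S)$ satisfies $\Gr(3r)\leq K\Gr(r)$ for some $r\geq r_0$, then $G$ has a normal subgroup $Q$, all of whose elements have length at most $C_0r$, such that $G/Q$ has a nilpotent subgroup $N$ of step and index at most $C_0$.
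\end{thm}

This formulation is \cite[Theorem 2.3(i)--(iii)]{TT21} for $G$ acting on its own Cayley graph. We keep the notation $r_0$ and $C_0$ throughout. We also take $r$ to be an integer, which costs nothing since rounding $r$ down preserves the hypothesis.

\subsection{Uniform finite presentation}

Let $R_n$ consist of those elements of the free group $F_S$ that have length at most $2^n$ and are trivial in $G$, and let $\ncl{R_n}$ be its normal closure. Following Easo and Hutchcroft \cite{EH}, call $n$ a scale on which $(G,S)$ has a \textbf{new relation} when $\ncl{R_{n+1}}$ is strictly larger than $\ncl{R_n}$. Our aim is to give a simple proof of their main theorem, which is an ingredient in their solution of Schramm's locality conjecture \cite{Locality}.

\begin{thm}[{\cite[Theorem 1.2]{EH}}]\label{thm:main}
Given $K,k\geq 1$ there is a constant $C=C(K,k)$ with the following property. If $|S|\leq k$ and $\Gr(3r)\leq K\Gr(r)$ for some $r\geq r_0(K)$, then $(G,S)$ has a new relation on at most $C$ scales $n\geq \log_2 r$.
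\end{thm}

They deduce it from a statement about arbitrary subgroups, which we also reprove. For a subgroup $H\leq G$, put $H_n=\langle h\in H: |h|_S\leq 2^n\rangle$.

\begin{thm}[{\cite[Theorem 1.3]{EH}}]\label{thm:subgroups}
Given $K,k\geq 1$ there is a constant $C=C(K,k)$ such that, under the hypotheses of Theorem~\ref{thm:main}, every subgroup $H\leq G$ satisfies
\[
\#\{n\geq \log_2 r: H_{n+1}\neq H_n\}\leq C.
\]
\end{thm}

Once these are proved, we show that the same method gives the strengthening anticipated in \cite[Remark 1.2]{EH}.

\begin{thm}\label{thm:nok}
The constants $C$ in Theorems~\ref{thm:main} and~\ref{thm:subgroups} can be chosen to depend only on $K$.
\end{thm}

\noindent\textbf{Other previous results.}
We know of two earlier proofs of Theorem~\ref{thm:main}, both of which rest on \cite{BGT}. The original one \cite{EH} treats lattices in $\R^d$ by Minkowski's second theorem. It then transfers the result to nilpotent Lie groups, by trapping the logarithm of a discrete subgroup between two additive lattices and comparing additive with multiplicative indices. The second, due to Tessera and Tointon \cite{TT24}, is a consequence of their multi-scale structure theory for balls of polynomial volume. It gives sharp quantitative information that we do not recover, and its bounds are independent of $k$. Thus Theorem~\ref{thm:nok} is already known for relations; we do not know of an earlier proof for arbitrary subgroups. Both of these papers, like Tao's work on growth functions \cite{Tao17}, use the fact that a monotone dimension can change only boundedly often, and so do we.

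\medskip

\noindent\textbf{About the proof.}
Suppose that $a_1,\ldots,a_m\in\R^d$ have norm at most $R$. Choosing a basis from among them and rounding coordinates shows that every point of their real span is within distance $dR$ of their integer span. A vector that is farther than this from the integer span must therefore raise the dimension. The same argument works in a Carnot group if the basis is allowed to contain commutators of the $a_i$, since these are still short. This is Lemma~\ref{lem:rounding}, and it replaces Sections 3 and 4 and Proposition 5.1 of \cite{EH}. To shorten the remaining reductions, we work with sequences in which each term is far from the subgroup generated by its predecessors, rather than with chains of subgroups.

Several ingredients are borrowed. The route from $G$ through a free nilpotent group to a Carnot group is that of \cite{EH}, as is the deduction of Theorem~\ref{thm:main} from Theorem~\ref{thm:subgroups}, although we use no result of that paper. The rounding procedure is Mal'cev's construction of a fundamental domain \cite{Malcev}, with attention paid to the size of the basis. Our sequences are a lacunary variant of Gromov's short bases \cite{Gromov78}; see \cite{KW} for bounds on short bases under a Ricci curvature assumption.

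\section{Background on free nilpotent groups and Carnot groups}

We write $\overline S=S\cup\{\id\}\cup S^{-1}$ and $u\vee v=\max\{u,v\}$. Commutators are $[a,b]=aba^{-1}b^{-1}$, and \textbf{commutators of weight $i$} are defined by $[a_1]=a_1$ and $[a_1,\ldots,a_i]=[[a_1,\ldots,a_{i-1}],a_i]$. Such a commutator is a word of length at most $4^i$ in its entries.

A \textbf{length} on a group is a function $|g|=\operatorname{dist}(\id,g)$ coming from a left-invariant metric. A homomorphism $\phi$ between groups with lengths has \textbf{distortion at most $D$} if
\[
D^{-1}(1\vee|g|)\leq 1\vee|\phi(g)|\leq D(1\vee|g|)\qquad\text{for all } g.
\]
We always take $D$ to be an integer, and do not require $\phi$ to be injective or surjective.

Fix $s,k\geq 1$. Let $\fg$ be the free step-$s$ nilpotent real Lie algebra on $X_1,\ldots,X_k$, and let $\GG=\GG_{s,k}$ be the corresponding simply connected Lie group, the \textbf{free Carnot group}. We need three textbook facts about it.

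\begin{enumerate}
\item[(F1)] The map $\exp:\fg\to\GG$ is a diffeomorphism. By the Baker--Campbell--Hausdorff formula,
\[
\log(e^Ye^X)=Y+X+\tfrac12[Y,X]+\cdots\qquad\text{and}\qquad\log[e^Y,e^X]=[Y,X]+\cdots,
\]
where the dots stand for linear combinations of iterated brackets of length at least three, each involving both $X$ and $Y$ \cite[Section 1.2]{CG}.

\item[(F2)] The Carnot--Carath\'eodory metric on $\GG$ is left-invariant and geodesic, induces the usual topology, and has compact closed balls. Its length $\|\cdot\|$ satisfies $\|e^{tX_j}\|\leq|t|$. For each $t>0$ there is a Lie group automorphism $\delta_t$ of $\GG$ with $\|\delta_tx\|=t\|x\|$ for all $x$ \cite{LeDonne}.

\item[(F3)] The elements $e_j=e^{X_j}$ generate a discrete cocompact subgroup $\Gamma=\Gamma_{s,k}$ of $\GG$, which is the free step-$s$ nilpotent group on $E=\{e_1,\ldots,e_k\}$. (In other words, $\GG$ is the Mal'cev completion of that group; see \cite{Malcev} or \cite[Chapter II]{Raghunathan}.) By the \v{S}varc--Milnor lemma \cite[Proposition I.8.19]{BH}, the inclusion $(\Gamma,|\cdot|_E)\to(\GG,\|\cdot\|)$ therefore has finite distortion.
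\end{enumerate}

\section{Exploring Carnot groups by rounding}

\begin{lemma}[Rounding]\label{lem:rounding}
There is a constant $\lambda_0=\lambda_0(s,k)$ with the following property. Let $R>0$, let $a_1,\ldots,a_m\in\GG$ have length at most $R$, and let $\fh$ be the Lie algebra generated by their logarithms. Then for every $x\in\exp\fh$ there is $a\in\langle a_1,\ldots,a_m\rangle$ with $\|ax\|\leq\lambda_0R$.
\end{lemma}

\begin{proof}
Applying $\delta_{1/R}$, we may assume that $R=1$. Let $\fh=\fh_1\supseteq\fh_2\supseteq\cdots\supseteq\fh_{s+1}=0$ be the lower central series of $\fh$. For $X\in\fh$ and $Y\in\fh_i$, (F1) gives
\begin{equation}\label{eq:BCH}
\log(e^Ye^X)\equiv Y+X \pmod{\fh_{i+1}},\qquad \log[e^Y,e^X]\equiv[Y,X]\pmod{\fh_{i+2}}.
\end{equation}
The space $\fh_i/\fh_{i+1}$ is spanned by the iterated brackets $[\log a_{j_1},\ldots,\log a_{j_i}]$. By the second congruence and induction on $i$, such a bracket agrees modulo $\fh_{i+1}$ with $\log[a_{j_1},\ldots,a_{j_i}]$. We can therefore choose, for each $i\leq s$, commutators of weight $i$ in $a_1,\ldots,a_m$ whose logarithms project to a basis of $\fh_i/\fh_{i+1}$. List all of these in order of increasing weight as $c_1,\ldots,c_n$. Then $\log c_1,\ldots,\log c_n$ is a basis of $\fh$, and $\|c_j\|\leq 4^s$ for every $j$.

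Take coordinates in this basis. By the first congruence, multiplying an element of $\exp\fh$ on the left by $c_j^q$, with $q\in\Z$, adds $q$ to the $j$th coordinate of its logarithm and leaves the earlier coordinates unchanged. Starting from $x$ and doing this for $j=1,\ldots,n$ in turn, we find $a\in\langle a_1,\ldots,a_m\rangle$ such that
\[
\log(ax)=\sum_{j=1}^n t_j\log c_j\qquad\text{with } t_1,\ldots,t_n\in[0,1).
\]
Let $B\subseteq\fg$ be the convex hull of the compact set $\{\log y:\|y\|\leq 4^s\}$, which contains $0$. Then $ax$ lies in $\exp((\dim\fg)B)$. This compact set depends only on $s$ and $k$, and we take $\lambda_0$ to be the maximum of $\|\cdot\|$ on it.
\end{proof}

For $\lambda\geq 1$, call a sequence $g_1,\ldots,g_m$ in a group with a length \textbf{$\lambda$-sparse} if
\begin{equation}\label{eq:sparse}
|ag_j|>\lambda\max\{1,|g_1|,\ldots,|g_{j-1}|\}\qquad\text{for all } 1\leq j\leq m\text{ and }a\in\langle g_1,\ldots,g_{j-1}\rangle.
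\end{equation}
For a positive integer $M$, call the group \textbf{$M$-tame} if it has no $M$-sparse sequence with $M$ terms. Since initial segments of sparse sequences are sparse, it then has no $\lambda$-sparse sequence with $m$ terms for any $\lambda,m\geq M$.

\begin{prop}\label{prop:Carnot}
The group $(\GG_{s,k},\|\cdot\|)$ is $M$-tame for every integer $M>\lambda_0\vee\dim\fg$.
\end{prop}

\begin{proof}
Let $g_1,\ldots,g_m$ be $M$-sparse. Comparing \eqref{eq:sparse} with Lemma~\ref{lem:rounding}, we see that $\log g_j$ lies outside the Lie algebra generated by $\log g_1,\ldots,\log g_{j-1}$. The vectors $\log g_j$ are thus linearly independent, and $m\leq\dim\fg<M$.
\end{proof}

\section{Proof of the main theorems}

It remains to carry tameness from $\GG$ to $G$, and to check that it bounds the number of scales.

\begin{lemma}[Transferring tameness]\label{lem:transfer}\leavevmode
\begin{enumerate}
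\item[\textup{(a)}] If $\phi:G\to G'$ has distortion at most $D$ and $G'$ is $M$-tame, then $G$ is $D^2M$-tame.
\item[\textup{(b)}] If $A$ generates $G$, the group $(G,|\cdot|_A)$ is $M$-tame, and $\pi:G\to G'$ is a surjective homomorphism, then $(G',|\cdot|_{\pi(A)})$ is $M$-tame.
\item[\textup{(c)}] If $A$ generates $G$ and $N\leq G$ has index at most $I$, then $T=N\cap\overline A^{\,2I}$ generates $N$. If moreover $(N,|\cdot|_T)$ is $M$-tame, then $(G,|\cdot|_A)$ is $8I^3M$-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(g_j)$ is $D^2M$-sparse and $a\in\langle g_1,\ldots,g_{j-1}\rangle$, then
\[
1\vee|\phi(ag_j)|\geq D^{-1}|ag_j|>M\max\{1,|\phi(g_1)|,\ldots,|\phi(g_{j-1})|\}.
\]
The right side is at least $1$, so the left side equals $|\phi(ag_j)|$. Hence $(\phi(g_j))$ is $M$-sparse.

(b) Lift each term of an $M$-sparse sequence in $G'$ to an element of $G$ with the same word length. Since $\pi$ does not increase length, the lifts form an $M$-sparse sequence.

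(c) The Schreier graph on the right cosets of $N$ is connected, so each coset has a representative of length less than $I$. Given $g=a_1\cdots a_n\in N$ with $a_i\in\overline A$, let $u_i$ be such a representative of $Na_1\cdots a_i$, with $u_0=u_n=\id$. Then $g=\prod_{i=1}^n u_{i-1}a_iu_i^{-1}$, and each factor lies in $T$. Thus $T$ generates $N$, and $|g|_T\leq|g|_A\leq 2I|g|_T$ on $N$. By (a), $(N,|\cdot|_A)$ is $M'$-tame with $M'=4I^2M$.

Suppose that $(g_j)$ is a $2IM'$-sparse sequence in $G$ with $2IM'$ terms, and cut it into $M'$ consecutive blocks of size $2I$. By the pigeonhole principle, the $t$th block has indices $i<j$ such that $h_t=g_i^{-1}g_j$ belongs to $N$. If $a\in\langle h_1,\ldots,h_{t-1}\rangle$, then $ag_i^{-1}\in\langle g_1,\ldots,g_{j-1}\rangle$, so that
\[
|ah_t|_A>2M'\max\{1,|g_1|_A,\ldots,|g_{j-1}|_A\}\geq M'\max\{1,|h_1|_A,\ldots,|h_{t-1}|_A\}.
\]
Hence $h_1,\ldots,h_{M'}$ is $M'$-sparse in $(N,|\cdot|_A)$, a contradiction.
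\end{proof}

\begin{lemma}\label{lem:scales}
If $(G,\frac1r|\cdot|_S)$ is $M$-tame, then $\#\{n\geq\log_2r:H_{n+1}\neq H_n\}\leq M^2$ for every subgroup $H\leq G$.
\end{lemma}

\begin{proof}
Otherwise this set contains integers $n_0,\ldots,n_M$ with $n_j\geq n_{j-1}+M$. For $1\leq j\leq M$, choose $g_j\in H\setminus H_{n_j}$ with $|g_j|_S\leq 2^{n_j+1}$. Then
\[
\max\{r,|g_1|_S,\ldots,|g_{j-1}|_S\}\leq 2^{n_j+1-M}\leq 2^{n_j}/M.
\]
In particular, every $a\in\langle g_1,\ldots,g_{j-1}\rangle$ lies in $H_{n_j}$. Hence $ag_j\in H\setminus H_{n_j}$, which forces $|ag_j|_S>2^{n_j}$. So $g_1,\ldots,g_M$ is $M$-sparse for $\frac1r|\cdot|_S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:subgroups}]
In this proof, ``tame'' means $M$-tame for some $M=M(K,k)$. Take $Q$ and $N$ from Theorem~\ref{thm:BGT}, let $\pi:G\to G/Q$ be the projection, and put $A=\pi(S)$. By Lemma~\ref{lem:transfer}(c), $N$ is generated by $T=N\cap\overline A^{\,2C_0}$, which has at most $\ell=(2k+1)^{2C_0}$ elements. There is therefore a surjective homomorphism $\Gamma_{C_0,\ell}\to N$ that maps $E$ onto $T$.

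By Proposition~\ref{prop:Carnot}, (F3), and parts (a), (b), and (c) of Lemma~\ref{lem:transfer} in that order, the groups
\[
(\Gamma_{C_0,\ell},|\cdot|_E),\qquad (N,|\cdot|_T),\qquad\text{and}\qquad (G/Q,|\cdot|_A)
\]
are tame. So is $(G/Q,\frac1r|\cdot|_A)$, because dividing a length by $r\geq 1$ only makes \eqref{eq:sparse} harder to satisfy. Finally, we have
\begin{equation}\label{eq:projection}
|\pi(g)|_{\pi(S)}\leq|g|_S\leq|\pi(g)|_{\pi(S)}+C_0r\qquad\text{for all }g\in G,
\end{equation}
so $\pi$ has distortion at most $C_0+1$ once both lengths are divided by $r$. Thus $(G,\frac1r|\cdot|_S)$ is tame by Lemma~\ref{lem:transfer}(a), and Lemma~\ref{lem:scales} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m=\lceil\log_2(6r)\rceil$, let $G'=F_S/\ncl{R_m}$, and let $H$ be the kernel of $G'\to G$. If two words $u,v$ of length at most $3r$ are equal in $G$, then $u^{-1}v\in R_m$, so they are equal in $G'$. The growth functions of $G$ and $G'$ therefore agree up to radius $3r$, and Theorem~\ref{thm:subgroups} applies to $H\leq G'$.

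The elements of $H$ of length at most $2^n$ are exactly the images of the elements of $R_n$. For $n\geq m$, it follows that $\ncl{R_n}$ is the preimage in $F_S$ of the normal closure of $H_n$ in $G'$. A new relation on a scale $n\geq m$ thus forces $H_{n+1}\neq H_n$. This bounds the number of such scales, and there are at most three further integers $n$ with $\log_2r\leq n<m$.
\end{proof}

\subsection{Removing the dependence on the generating set}

The proofs of Theorems~\ref{thm:main} and~\ref{thm:subgroups} are now complete. They used the bound on $|S|$ only to bound $|T|$. To prove Theorem~\ref{thm:nok}, we replace $T$ by a nilprogression of bounded rank.

Given elements $x_1,\ldots,x_k$ of a nilpotent group and positive integers $L_1,\ldots,L_k$, the associated \textbf{nilprogression of rank $k$} is the set of values of all words in which $x_j$ and $x_j^{-1}$ occur at most $L_j$ times in total, for each $j$. A \textbf{$K$-approximate group} is a finite symmetric set $A\ni\id$ such that $A^2\subseteq XA$ for some symmetric set $X$ of size at most $K$. We use the following standard facts, for which see \cite[Section 2]{Tointon}.
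\begin{itemize}
\item If $B\ni\id$ is finite and symmetric and $|B^3|\leq K|B|$, then $B^3$ is an $O_K(1)$-approximate group.
\item Homomorphic images of $K$-approximate groups are $K$-approximate groups.
\item If $A$ is a $K$-approximate group, $N$ is a subgroup, and $m\geq2$, then $N\cap A^m$ is a $2K^{2m-1}$-approximate group.
\end{itemize}

\begin{thm}[{Tointon \cite[Theorem 1.5]{Tointon}}]\label{thm:Tointon}
Given $K$ and $s$ there is an integer $C_1$ with the following property. If $T$ is a $K$-approximate group in a nilpotent group of step at most $s$, then there are a subgroup $Q'$ normalised by $T$ and a nilprogression $P$ of rank at most $C_1$ such that $T\subseteq Q'P\subseteq T^{C_1}$.
\end{thm}

The next proof rests on a commutator calculation that is familiar from work on nilprogressions; compare \cite{BG,Tointon}.

\begin{prop}\label{prop:progression}
If a nilpotent group $\Lambda$ of step at most $s$ is generated by a nilprogression $P$ of rank $k$, then $(\Lambda,|\cdot|_P)$ is $M$-tame for some $M$ depending only on $s$ and $k$.
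\end{prop}

\begin{proof}
By Lemma~\ref{lem:transfer}(b), we may assume that $\Lambda$ is the free step-$s$ nilpotent group on $x_1,\ldots,x_k$. Since $X_j\mapsto X_j/L_j$ defines an automorphism of $\fg$, (F3) lets us realise $\Lambda$ inside $\GG_{s,k}$ with $x_j=e^{X_j/L_j}$. Then $e_j=x_j^{L_j}\in P$, so $\Gamma\leq\Lambda$. Also $\|x_j\|\leq1/L_j$, so $\|g\|\leq k|g|_P$ for all $g\in\Lambda$.

Let $(\Lambda_i)$ be the lower central series of $\Lambda$, and let $b=s(4k)^s$. We claim that $\Lambda=\Gamma P^{(i-1)b}\Lambda_i$ for $1\leq i\leq s+1$. This is trivial for $i=1$; assume it for some $i\leq s$. The group $\Lambda_i/\Lambda_{i+1}$ is central in $\Lambda/\Lambda_{i+1}$ and is generated by the $k^i$ commutators $[x_{j_1},\ldots,x_{j_i}]$. Fix one of these, and expand a given integer $n$ as
\[
n=qL_{j_1}\cdots L_{j_i}+\sum_{p=1}^i n_pL_{j_1}\cdots L_{j_{p-1}},\qquad q,n_p\in\Z,\quad 0\leq n_p<L_{j_p}.
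\]
Commutators of weight $i$ are multiplicative in each entry modulo $\Lambda_{i+1}$, so
\[
[x_{j_1},\ldots,x_{j_i}]^n\equiv[e_{j_1},\ldots,e_{j_i}]^q\prod_{p=1}^i[e_{j_1},\ldots,e_{j_{p-1}},x_{j_p}^{n_p},x_{j_{p+1}},\ldots,x_{j_i}]\pmod{\Lambda_{i+1}}.
\]
All the entries on the right lie in $P$. Each $z\in\Lambda_i$ is therefore congruent to $\gamma'u'$ for some $\gamma'\in\Gamma\cap\Lambda_i$ and $u'\in P^b$. For $\gamma\in\Gamma$ and $u\in P^{(i-1)b}$, centrality gives $\gamma uz\equiv(\gamma\gamma')(uu')$, which proves the claim for $i+1$.

Taking $i=s+1$, we can write any $g\in\Lambda$ as $\gamma u$ with $\gamma\in\Gamma$ and $u\in P^{sb}$. If $D=D(s,k)$ bounds the distortion in (F3), then
\[
|g|_P\leq|\gamma|_E+sb\leq D(1+\|g\|+ksb)+sb.
\]
The inclusion $(\Lambda,|\cdot|_P)\to\GG_{s,k}$ thus has distortion bounded in terms of $s$ and $k$. We conclude by Proposition~\ref{prop:Carnot} and Lemma~\ref{lem:transfer}(a).
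\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nok}]
Now ``tame'' means $M$-tame for some $M=M(K)$. Take $Q$, $N$, and $\pi$ as before, but put $A=\pi(\overline S^{\,3r})$. The set $T=N\cap A^{2C_0}$ generates $N$ by Lemma~\ref{lem:transfer}(c), and is an $O_K(1)$-approximate group by the facts listed above. Theorem~\ref{thm:Tointon} supplies $C_1=C_1(K)$, a normal subgroup $Q'$ of $N$, and a nilprogression $P$ of rank at most $C_1$ with $T\subseteq Q'P\subseteq T^{C_1}$.

The image $P'$ of $P$ is a nilprogression that generates $N/Q'$, and
\[
|gQ'|_{P'}\leq|g|_T\leq C_1(|gQ'|_{P'}+1)\qquad\text{for all }g\in N.
\]
Hence $(N,|\cdot|_T)$ is tame by Proposition~\ref{prop:progression} and Lemma~\ref{lem:transfer}(a), and $(G/Q,|\cdot|_A)$ is tame by Lemma~\ref{lem:transfer}(c). Since $|\cdot|_A=\lceil|\cdot|_{\pi(S)}/(3r)\rceil$, it follows from \eqref{eq:projection} that $\pi:(G,\frac1r|\cdot|_S)\to(G/Q,|\cdot|_A)$ has distortion at most $C_0+3$. So $(G,\frac1r|\cdot|_S)$ is tame, and Lemma~\ref{lem:scales} gives Theorem~\ref{thm:subgroups} with $C=C(K)$. The deduction of Theorem~\ref{thm:main} is unchanged.
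\end{proof}

\end{document}
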